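# On the Boone–Higman problem for CAT(0) groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a CAT(0) group of Leary and Minasyan does not embed in any finitely generated simple group that is a cocompact lattice in a product of two non-compact locally compact groups. The obstruction is a length function, polyhedral on abelian subgroups, which every such lattice carries. We deduce that the Rank Rigidity Conjecture, for geodesically complete spaces, implies a negative answer to the question whether every CAT(0) group embeds in a simple one.

## Introduction

Boone and Higman conjectured that every finitely generated group with solvable word problem embeds in a finitely presented simple group [BH74]. A proof was recently announced in [OA26]. It is natural to ask whether the simple group can also inherit the geometry of the given group. For non-positive curvature this is the following refinement of a case listed in [BBMZ23, Problem 5.3].

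**Question.** Does every CAT(0) group embed in a simple CAT(0) group?

The first infinite simple CAT(0) groups were the lattices of Burger and Mozes in products of two trees. Their method is flexible enough to give embedding theorems for other groups acting on such products [BM00, Section 6]. Simple lattices have since been found in products of trees and Davis complexes [AL26], and in irreducible Euclidean buildings [TMW25].

In this work we show that no construction based on cocompact lattices in products can answer the Question positively, whatever the factors. Our main example is the group of Leary and Minasyan [LM21]
$$L=\langle a,b,t\mid [a,b]=1,\ ta^2b^{-1}t^{-1}=a^2b,\ tab^2t^{-1}=a^{-1}b^2\rangle ,$$
which acts geometrically on the product of a Euclidean plane and a tree.

**Theorem A.** *Let $\Gamma$ be a finitely generated simple group that is a cocompact lattice in a product of two non-compact locally compact groups. Then $\Gamma$ contains none of the following:*

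1. *the CAT(0) group $L$;*
2. *a Baumslag–Solitar group $BS(m,n)$ with $mn\neq0$ and $|m|\ne|n|$;*
3. *the integral Heisenberg group.*

Bux, Llosa Isenrich and Wu proved that the groups in (1) and (2) do embed in simple groups of type $F_\infty$ [BLW24]. Theorem A shows that these embeddings cannot be replaced by embeddings in simple cocompact lattices in products.

For the Question itself we obtain the following.

**Theorem B.** *Suppose that a simple group $\Gamma$ containing $L$ acts geometrically on a proper geodesically complete CAT(0) space $X$. Then $X$ is irreducible, $X$ is neither a symmetric space nor a Euclidean building, and $\Gamma$ contains no rank one isometry.*

The Rank Rigidity Conjecture asserts that no geometric action of an infinite group on such a space has all these properties (see [BB08] and the introduction of [CS11]). It therefore implies that the Question has a negative answer for geodesically complete spaces. Theorems A and B are unconditional, but they fall short of an unconditional answer to the Question. We do not prove the Rank Rigidity Conjecture, and we do not treat irreducible spaces that fail to be geodesically complete.

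Both theorems rest on a general property of simple lattices.

**Theorem C** [4.2]. *Let $\Gamma$ be as in Theorem A. There is a conjugation invariant function $\ell\colon\Gamma\to[0,\infty)$ whose restriction to every subgroup $A\cong\mathbb Z^n$ extends to a polyhedral norm on $A\otimes\mathbb R$. Moreover, $A$ is undistorted, and its commensurator in $\Gamma$ acts on $A\otimes\mathbb Q$ through a finite group.*

To prove Theorem C we first reduce to totally disconnected factors. We then define $\ell$ by means of Willis's scale function. The main point is that $\ell$ does not vanish on elements of infinite order. If it did, one factor would contain an open subgroup that is compact-by-$\mathbb Z$. Intersecting with the lattice, we would find an element acting trivially on a Cayley–Abels graph of the other factor, which simplicity forbids.

The idea of playing the irrational rotation in $L$ against a polyhedral structure is due to Leary and Minasyan [LM21]. Valiunas developed it to show that $L$ is not a subgroup of a biautomatic group [Val]. Huang and Prytuła studied commensurators of abelian subgroups for actions on Hadamard manifolds, cube complexes and Euclidean buildings [HP20]. In those settings the structure on abelian subgroups comes from the given geometry. Our factors are arbitrary, so it has to be extracted from the lattice. The scale function has been used as a norm on abelian subgroups in [BRW07], and to study commensurated subgroups in [SW13].

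## 1. Faithful lattices

In this section we introduce the class of lattices for which we will construct the length function. We write $\gamma=(\gamma_1,\gamma_2)$ for the coordinates of an element in a product of two groups.

A *cocompact lattice* is a discrete subgroup with compact quotient. It is finitely generated if and only if the ambient locally compact group is compactly generated (see [CH16]). We will often pass to open subgroups.

**Lemma 1.1.** *If $\Gamma$ is a cocompact lattice in a locally compact group $H$ and $O\le H$ is open, then $\Gamma\cap O$ is a cocompact lattice in $O$.*

*Proof.* The $O$-orbits in the compact space $\Gamma\backslash H$ are open. Hence they are closed, and so compact. The orbit of the base point is homeomorphic to $(\Gamma\cap O)\backslash O$. ∎

**Definition 1.2.** Let $H_1,H_2$ be compactly generated, totally disconnected, locally compact groups. A cocompact lattice $\Gamma\le H_1\times H_2$ is *faithful* if, for $i=1,2$, no non-trivial $\gamma\in\Gamma$ has $\gamma_i$ in a compact normal subgroup of $H_i$.

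Equivalently, $\Gamma$ acts faithfully on the locally finite Cayley–Abels graphs of both factors. We do not require the projections to be dense.

**Definition 1.3.** Let $A\cong\mathbb Z^n$ be a subgroup of a group $\Gamma$. Its *commensurator* $\operatorname{Comm}_\Gamma(A)$ consists of those $g$ for which $A\cap gAg^{-1}$ has finite index in both $A$ and $gAg^{-1}$. Conjugation by such an element restricts to an isomorphism between finite index subgroups of $A$. This defines the *modular homomorphism*
$$\mu_A\colon \operatorname{Comm}_\Gamma(A)\to GL(A\otimes\mathbb Q).$$

Note that $\mu_A(g)=1$ if and only if $g$ centralises a finite index subgroup of $A$.

## 2. A normaliser lemma

The following lemma is the only place where faithfulness is used. It concerns all elements of the factors, and not only those coming from the lattice.

**Lemma 2.1.** *Let $\Gamma\le H_1\times H_2$ be a faithful lattice. If $h\in H_i$ normalises a compact open subgroup of $H_i$, then $h$ lies in a compact subgroup.*

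*Proof.* By symmetry we may take $i=2$. Let $h$ normalise the compact open subgroup $U$, and put $O=\langle h\rangle U$. Assume for a contradiction that the open subgroup $O$ is not compact. Then $O/U\cong\mathbb Z$. Let $\chi\colon H_1\times O\to\mathbb Z$ be the resulting homomorphism, whose kernel is $H_1\times U$.

Choose a compact open subgroup $V\le H_1$ and set
$$Z=\Gamma\cap(V\times O),\qquad \Delta=\Gamma\cap(H_1\times U).$$
By Lemma 1.1, $Z$ is a cocompact lattice in the non-compact group $V\times O$, so it is infinite. The kernel of $\chi|_Z$ is the finite group $\Gamma\cap(V\times U)$. Hence there is $z\in Z$ with $\chi(z)\ne0$, and $\langle z\rangle$ has finite index in $Z$. Likewise $\Delta$ is a cocompact lattice in the compactly generated group $H_1\times U$, so it is finitely generated.

*We first show that $\Delta$ centralises a power of $z$.* Let $\delta\in\Delta$. Since $\delta_2\in O$, we have
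$$\delta Z\delta^{-1}=\Gamma\cap(\delta_1V\delta_1^{-1}\times O).$$
Any two compact open subgroups of $H_1$ are commensurable, so this group is commensurable with $Z$. Thus $\delta z^m\delta^{-1}=z^{m'}$ for some non-zero integers $m,m'$. Applying $\chi$ gives $m=m'$. As $\Delta$ is finitely generated, a single non-trivial power of $z$ commutes with all of $\Delta$. We replace $z$ by this power.

*We now show that a power of $z_1$ lies in a compact normal subgroup.* The projection $\Delta_1$ of $\Delta$ is cocompact in $H_1$, and $V$ is open. So there are $x_1,\dots,x_k\in H_1$ with
$$H_1=\bigcup_{j=1}^k\Delta_1x_jV .$$
We have $z_1\in V$, and each $V\cap x_jVx_j^{-1}$ has finite index in $V$. Hence there is $N>0$ with $z_1^N\in x_jVx_j^{-1}$ for all $j$.

Every conjugate of $V$ has the form $\delta_1x_jVx_j^{-1}\delta_1^{-1}$ with $\delta_1\in\Delta_1$, and $\delta_1$ commutes with $z_1$. Therefore
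$$z_1^N\in\bigcap_{x\in H_1}xVx^{-1},$$
which is a compact normal subgroup of $H_1$. But $z^N\ne1$, because $\chi(z^N)\ne0$. This contradicts faithfulness. ∎

## 3. A length function for faithful lattices

Let $H$ be a totally disconnected locally compact group. The *scale* of $h\in H$ is the positive integer
$$s(h)=\min_U\,[hUh^{-1}:hUh^{-1}\cap U],$$
where $U$ ranges over the compact open subgroups of $H$. It is clearly invariant under conjugation. We need two results about it. For the first see [Wil94, Wil01], and for the second see [Wil04, Sections 5 and 6].

**Theorem 3.1** (Willis).

1. *An element $h\in H$ satisfies $s(h)=s(h^{-1})=1$ if and only if it normalises a compact open subgroup.*
2. *Let $A\le H$ be a finitely generated abelian subgroup. There are homomorphisms $\rho_1,\dots,\rho_r\colon A\to\mathbb Z$ and integers $t_1,\dots,t_r\ge2$, where $r\ge0$, such that*
$$s(a)=\prod_{j=1}^r t_j^{\max\{\rho_j(a),0\}}\qquad\text{for all }a\in A.$$

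**Definition 3.2.** For a faithful lattice $\Gamma\le H_1\times H_2$ we define the *scale length* of $\gamma\in\Gamma$ by
$$\ell(\gamma)=\sum_{i=1}^2\log\bigl(s(\gamma_i)\,s(\gamma_i^{-1})\bigr),$$
where the scale of $\gamma_i$ is taken in $H_i$.

We call a norm on a finite-dimensional real vector space *polyhedral* if its unit ball is a polytope.

**Proposition 3.3.** *The scale length of a faithful lattice $\Gamma$ is conjugation invariant and has the following properties.*

1. *If $\gamma$ has infinite order, then $\ell(\gamma)\ge\log2$.*
2. *For every subgroup $A\cong\mathbb Z^n$, the function $\ell|_A$ extends to a polyhedral norm on $A\otimes\mathbb R$.*
3. *For every word length $|\cdot|$ on $\Gamma$ there is a constant $C$ with $\ell(\gamma)\le C|\gamma|$ for all $\gamma\in\Gamma$.*

*Proof.* Conjugation invariance is inherited from the scale.

(1) Since $\ell(\gamma)$ is the logarithm of a positive integer, it suffices to show that $\ell(\gamma)=0$ forces $\gamma$ to have finite order. In that case Theorem 3.1(1) shows that each $\gamma_i$ normalises a compact open subgroup. By Lemma 2.1, each $\gamma_i$ lies in a compact subgroup. So $\langle\gamma\rangle$ is a discrete subgroup of a compact group, and hence finite.

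(2) Apply Theorem 3.1(2) to the two projections of $A$. We obtain finitely many homomorphisms $\rho_j\colon A\to\mathbb Z$ and constants $c_j>0$ with
$$\ell(a)=\sum_jc_j|\rho_j(a)|\qquad(a\in A).$$
The right hand side defines a seminorm on $A\otimes\mathbb R$. Its null space is the common kernel of the $\rho_j$. This subspace is rational, and by (1) it contains no non-trivial element of $A$. It is therefore zero, and we have a norm. Its unit ball is cut out by the finitely many inequalities $\sum_j\pm c_j\rho_j\le1$, so it is a polytope.

(3) Fix a compact open subgroup $U\le H_i$, and put $d(h)=\log[hUh^{-1}:hUh^{-1}\cap U]$. Any three subgroups $P,Q,R$ of a group satisfy
$$[P:P\cap R]\le[P:P\cap Q]\,[Q:Q\cap R].$$
Taking $P=ghU(gh)^{-1}$, $Q=gUg^{-1}$ and $R=U$ gives $d(gh)\le d(g)+d(h)$. So $d(\gamma_i)$ and $d(\gamma_i^{-1})$ are bounded by a constant multiple of $|\gamma|$. The claim follows because $\log s\le d$. ∎

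**Corollary 3.4.** *Let $\Gamma$ be a faithful lattice and let $A\cong\mathbb Z^n$ be a subgroup. Then $A$ is undistorted in $\Gamma$, and $\mu_A$ has finite image.*

*Proof.* Let $\|\cdot\|$ be the norm from Proposition 3.3(2). On $A$ it is bi-Lipschitz equivalent to a word length of $A$. So $A$ is undistorted by Proposition 3.3(3).

Let $g\in\operatorname{Comm}_\Gamma(A)$. For all $a$ in a finite index subgroup of $A$ we have
$$\|\mu_A(g)a\|=\ell(gag^{-1})=\ell(a)=\|a\|.$$
By homogeneity and continuity, $\mu_A(g)$ preserves $\|\cdot\|$ on all of $A\otimes\mathbb R$. It therefore permutes the vertices of the unit ball. These form a finite spanning set, so the image of $\mu_A$ is finite. ∎

**Remark 3.5.** Faithfulness cannot be dropped. Every finitely generated group $G$ is a subgroup of $G\times\mathbb Z$, which is a cocompact lattice in a product of two infinite discrete groups.

## 4. Main Theorem about simple lattices

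We now show that simplicity reduces arbitrary locally compact factors to the situation of Definition 1.2. We use two classical facts.

- By Malcev's theorem, finitely generated linear groups are residually finite. So every finite-dimensional representation of an infinite finitely generated simple group is trivial.
- By the Gleason–Yamabe theorem [MZ55], a locally compact group $O$ with $O/O^\circ$ compact has a compact normal subgroup with Lie quotient. Here $O^\circ$ denotes the identity component. A connected locally compact group has a largest compact normal subgroup, and the quotient by it is a Lie group.

**Proposition 4.1.** *Let $\Gamma$ be a finitely generated simple group that is a cocompact lattice in $G=G_1\times G_2$, where $G_1$ and $G_2$ are non-compact locally compact groups. Then $\Gamma$ is isomorphic to a faithful lattice.*

*Proof.* The group $\Gamma$ is infinite, since $G$ is not compact. The closure of its projection to $G_i$ is cocompact in $G_i$, and hence non-compact. So we may assume that both projections are dense. Both factors are compactly generated.

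Let $W_i$ be the largest compact normal subgroup of $G_i^\circ$. It is normal in $G_i$. The intersection $\Gamma\cap(W_1\times W_2)$ is a finite normal subgroup of $\Gamma$, so it is trivial. Replacing $G_i$ by $G_i/W_i$ thus preserves all our assumptions. We may therefore assume that $G_i^\circ$ is a Lie group without non-trivial compact normal subgroups.

The representation of $\Gamma$ on the Lie algebra of $G_i^\circ$ is trivial. Hence the projection of $\Gamma$ centralises $G_i^\circ$. By density, $G_i^\circ$ is central in $G_i$. It follows that $G^\circ$ is central in $G$ and isomorphic to $\mathbb R^n$ for some $n\geq 0$.

*We claim that $n=0$.* Let $O\le G$ be the preimage of a compact open subgroup of $G/G^\circ$. Then $O$ is commensurable with all its conjugates. Thus $B=\Gamma\cap O$ is commensurated by $\Gamma$, and by Lemma 1.1 it is a cocompact lattice in $O$.

Choose a compact normal subgroup $K\le O$ such that $O/K$ is a Lie group. We have $K\cap G^\circ=1$. The group $O/KG^\circ$ is both profinite and Lie, hence finite. So $O/K$ contains $\mathbb R^n$ as an open subgroup of finite index. Consequently $B$ is an extension of the finite group $B\cap K$ by a group that is virtually $\mathbb Z^n$. In particular, $B$ has a finite index subgroup $A\cong\mathbb Z^n$.

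The modular homomorphism $\mu_A$ is defined on all of $\Gamma$, and it is trivial by Malcev's theorem. So each of the finitely many generators of $\Gamma$ centralises a finite index subgroup of $A$. The centre of $\Gamma$ therefore contains a finite index subgroup of $A$. This centre is trivial, which proves the claim.

Thus $G_1$ and $G_2$ are totally disconnected. Finally, let $K_i\le G_i$ be a compact normal subgroup. Then $\{\gamma\in\Gamma\mid\gamma_i\in K_i\}$ is normal in $\Gamma$. It is not all of $\Gamma$, since otherwise $G_i=K_i$ would be compact. So it is trivial, and $\Gamma$ is faithful. ∎

**Theorem 4.2.** *Let $\Gamma$ be as in Proposition 4.1. Then $\Gamma$ carries a conjugation invariant function $\ell$ with properties (1)–(3) of Proposition 3.3. Every subgroup $A\cong\mathbb Z^n$ of $\Gamma$ is undistorted, and $\mu_A$ has finite image.*

*Proof.* Combine Proposition 4.1, Proposition 3.3 and Corollary 3.4. ∎

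## 5. Application to CAT(0) groups

An action is *geometric* if it is proper, cocompact and by isometries. A group acting geometrically on a proper CAT(0) space is finitely generated, and all its elements are semisimple. We refer to [BrH99] for these and other standard facts. We begin with products, where geodesic completeness is not needed.

**Proposition 5.1.** *Let $X_1,X_2$ be unbounded proper CAT(0) spaces. Suppose that a simple group $\Gamma$ acts geometrically on $X_1\times X_2$ through $\operatorname{Isom}(X_1)\times\operatorname{Isom}(X_2)$. Then $\mu_A$ has finite image for every subgroup $A\cong\mathbb Z^n$ of $\Gamma$.*

*Proof.* The group $\operatorname{Isom}(X_i)$ is locally compact and acts properly on $X_i$. It acts cocompactly on an unbounded space, so it is not compact. The kernel of the action of $\Gamma$ is finite and normal, hence trivial. Thus $\Gamma$ is a cocompact lattice in $\operatorname{Isom}(X_1)\times\operatorname{Isom}(X_2)$, and Theorem 4.2 applies. ∎

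For the general case we use the de Rham decomposition [CM09, Theorem 1.9]. Let $X$ be a proper geodesically complete CAT(0) space with cocompact isometry group. Then
$$X=\mathbb R^k\times X_1\times\dots\times X_m,$$
where the $X_j$ are irreducible, unbounded and not isometric to $\mathbb R$. Every isometry respects this decomposition, up to permuting the $X_j$.

**Theorem 5.2.** *Let $\Gamma$ be a simple group acting geometrically on a proper geodesically complete CAT(0) space $X$. Suppose that $\Gamma$ has a subgroup $A\cong\mathbb Z^n$ for which $\mu_A$ has infinite image. Then $X$ is irreducible, $X$ is neither a symmetric space nor a Euclidean building, and $\Gamma$ contains no rank one isometry.*

*Proof.* The group $\Gamma$ is infinite, finitely generated and simple. So it has no non-trivial finite quotients and no non-trivial finite-dimensional representations.

*Irreducibility.* The action of $\Gamma$ on the factor $\mathbb R^k$ is trivial, since $\operatorname{Isom}(\mathbb R^k)$ is linear. This action is also cocompact, so $k=0$. The permutation action on the factors $X_j$ is trivial as well. If $m\ge2$, then Proposition 5.1 applies to $X_1\times(X_2\times\dots\times X_m)$ and contradicts the assumption on $A$. Hence $m=1$.

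*Symmetric spaces.* The isometry group of a symmetric space of non-compact type is virtually linear. It therefore cannot contain $\Gamma$.

*Rank one isometries.* A group acting geometrically on a proper CAT(0) space with a rank one isometry is virtually cyclic or acylindrically hyperbolic [Sis18, Osi16]. An infinite group of either kind is not simple [DGO17].

*Buildings.* This case is in essence contained in [HP20]; we include the short argument. Suppose that $X$ is a Euclidean building, necessarily without Euclidean factor. We use the following facts from [KL97, Sections 3 and 4].

- The Tits boundary $\partial X$ has a canonical spherical building structure, which isometries preserve.
- Its type map $\theta\colon\partial X\to\sigma$ onto the model chamber is finite-to-one on each apartment.
- The boundary of any flat lies in an apartment.

The simplex $\sigma$ has finite isometry group, so $\Gamma$ preserves $\theta$.

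By the Flat Torus Theorem, $A$ acts as a lattice of translations on an $n$-flat $F\subset X$. This identifies $A\otimes\mathbb R$ with the Euclidean space of translations of $F$. A non-trivial element $a\in A$ has norm equal to its translation length, and it points to its attracting endpoint $a^+\in\partial F$.

Let $g\in\operatorname{Comm}_\Gamma(A)$, and choose $r>0$ with $ga^rg^{-1}\in A$. The vector $\mu_A(g)a$ is $1/r$ times the vector $ga^rg^{-1}$. It therefore has the same norm as $a$, and it points to $g\cdot a^+\in\partial F$. Only finitely many points of $\partial F$ have the same type as $a^+$. So the orbit of $a$ under the image of $\mu_A$ is finite. Letting $a$ run through a basis of $A$, we see that $\mu_A$ has finite image. This is a contradiction. ∎

## 6. Applications to explicit examples

By Theorems 4.2 and 5.2, it remains to exhibit modular homomorphisms with infinite image. If $A\le G\le\Gamma$, then the modular homomorphism of $A$ in $\Gamma$ extends the one in $G$. So this can be done inside the groups to be embedded.

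### 6.1. Leary–Minasyan groups

The group $L$ is an HNN extension of $A=\langle a,b\rangle\cong\mathbb Z^2$ along two subgroups of index $5$. In the basis $a,b$ we have
$$\mu_A(t)=R=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix},$$
since $R$ sends $(2,-1)$ to $(2,1)$ and $(1,2)$ to $(-1,2)$. The trace $6/5$ of this rotation is not an algebraic integer, so $R$ has infinite order.

Let $a$ and $b$ act on $\mathbb R^2$ by the unit translations, and let $t$ act by $R$. Together with the action on the $10$-regular Bass–Serre tree $T$, this gives a geometric action of $L$ on $\mathbb R^2\times T$ [LM21]. This space is proper, geodesically complete and CAT(0).

Theorem 4.2 now gives Theorem A(1), and Theorem 5.2 gives Theorem B. From Proposition 5.1 we also obtain:

**Corollary 6.1.** *The CAT(0) group $L$ is not a subgroup of any simple group with a geometric, factor-preserving action on a product of two unbounded proper CAT(0) spaces.*

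The same conclusions hold for every HNN extension of $\mathbb Z^n$ along finite index subgroups whose matrix in $GL_n(\mathbb Q)$ has infinite order.

### 6.2. Baumslag–Solitar groups and the Heisenberg group

In $BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$, take $A=\langle a\rangle$. Then $\mu_A(t)=n/m$, which has infinite order when $|m|\ne|n|$.

In the integral Heisenberg group $\langle x,y,z\mid [x,y]=z,\ [x,z]=[y,z]=1\rangle$, take $A=\langle y,z\rangle$. Then $\mu_A(x)$ is a non-trivial unipotent matrix, so it has infinite order.

Theorem 4.2 gives parts (2) and (3) of Theorem A, which completes its proof.
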